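\documentclass[12pt,a4paper]{report}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]

\begin{document}

\rightline{UDC 512.5+519.1}
\vskip 6mm
\begin{center}
{\large A short proof of the subexponential estimate\\
in Shirshov's height theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\chapter{Burnside-type problems and the height theorem}

\section{From the Kurosh problem to words}

Kurosh's analogue of the Burnside problem asks whether a finitely generated
algebraic algebra must have finite dimension. The answer is negative in general
(E.~S.~Golod) and positive in the presence of a polynomial identity
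(I.~Kaplansky). A.~I.~Shirshov \cite{Sh} traced the positive answer to a
property of words, which we now recall.

Throughout, words are written in a linearly ordered alphabet of $l$ letters,
$|u|$ is the length of $u$, and $n\ge2$ is an integer. A \emph{subword} consists
of consecutive letters. We write $u\succ v$ if $u=wau'$ and $v=wbv'$ with letters
$a>b$. Thus two words are \emph{comparable} exactly when neither is a prefix of
the other.

\begin{definition}
A word is \emph{$n$-divisible} if it has a factorization $vu_1\cdots u_n$ with
$u_1\succ\dots\succ u_n$.
\end{definition}

\begin{definition}
Let $Y$ be the set of words of length less than $n$.

a) A set of words has \emph{height} at most $h$ over $Y$ if each of its members
is a product of at most $h$ powers of words from $Y$.

b) It has \emph{essential height} at most $h$ over $Y$ if there is a finite set
of words $D$ such that each member equals $d_0x_1^{e_1}d_1\cdots x_t^{e_t}d_t$
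for some $t\le h$, $x_i\in Y$ and $d_i\in D$.

c) An algebra has (essential) height at most $h$ if it is spanned by a set of
words in its generators of (essential) height at most $h$.
\end{definition}

Shirshov's theorem says that the words which are not $n$-divisible have finite
height over $Y$. These words span any $l$-generated associative algebra with an
\emph{admissible} identity of degree $n$, that is, one in which some monomial of
top degree has coefficient $1$.

\section{Earlier estimates of the height}

Shirshov's argument gives a recursive bound. A.~T.~Kolotov \cite{Ko} obtained a
doubly exponential one, and A.~Ya.~Belov \cite{Be} obtained $2nl^{n+1}$.
A.~Ya.~Belov and M.~I.~Kharitonov \cite{BK} proved the first subexponential
bound, and so answered a question of E.~I.~Zelmanov on rings with the identity
$x^n=0$. In the form given by Kharitonov \cite[Section 1.8]{Kh}, the main theorem
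bounds the height by
$$\Phi(n,l)=2^{96}\,l\,n^{12\log_3n+36\log_3\log_3n+91}.$$
Two companion results are proved there. For $d\ge n$, a word that is not
$n$-divisible and contains no $d$-th power is shorter than
$$\Psi(n,d,l)=2^{27}\,l\,(nd)^{3\log_3(nd)+9\log_3\log_3(nd)+36},$$
and the essential height is less than
$$\Upsilon(n,l)=2\,l\,n^{3\lceil\log_3n\rceil+4}.$$

Later M.~Domokos \cite{Do} used invariant theory to bound polynomially the
nilpotency index of finitely generated algebras with $x^n=0$ over an infinite
field. That result does not estimate the height of words.

\section{Main results}

We prove the following sharper form of the Belov--Kharitonov theorem. The proof
consists of four short lemmas and relies on no outside result.

\begin{theorem}\label{height}
The set of words in $l$ letters that are not $n$-divisible has height less than
$$H(n,l)=16\,l\,n^{\log_2n+5}$$
over the words of length less than $n$.
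\end{theorem}

The same argument gives both companion results.

\begin{theorem}\label{power}
Let $d\ge1$. A word in $l$ letters of length at least $ndH(n,l)$ is
$n$-divisible or has a subword $x^d$ with $0<|x|<n$.
\end{theorem}

\begin{theorem}\label{essential}
The set of words in Theorem \ref{height} has essential height less than
$4\,l\,n^{\lceil\log_2n\rceil+4}$ over the words of length less than $n$.
\end{theorem}

\begin{corollary}\label{algebras}
The bounds of Theorems \ref{height} and \ref{essential} hold for every
$l$-generated associative algebra, over any commutative ring with unit, that
satisfies an admissible identity of degree $n$. If the identity is $x^n=0$, then
every product of at least $n^2H(n,l)$ generators vanishes.
\end{corollary}

These statements contain those of the previous section for all $n\ge2$. Indeed,
$\log_2n<2\log_3n$ and $\log_3\log_3n>-1$, so $H<\Phi$ and $ndH<\Psi$. Also
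$\lceil\log_2n\rceil\le2\lceil\log_3n\rceil\le3\lceil\log_3n\rceil-1$, so the
bound in Theorem \ref{essential} is at most $\Upsilon$.

\section{On the method and its sources}

Splitting a word that is not $n$-divisible into few monotone chains is an idea of
V.~N.~Latyshev \cite{La}, who treated multilinear words. Belov and Kharitonov,
following a suggestion of G.~R.~Chelnokov, extended it to arbitrary words. The
passage through logarithmically many scales of length is also theirs.

The individual steps below have the following antecedents; references to
\cite{Kh} use the numbering of its arXiv version. Lemma \ref{periodic} is a
finite variant of the Morse--Hedlund theorem \cite{MH}; compare
\cite[Lemmas 2.1.1 and 3.1.1]{Kh}. Lemma \ref{monotone} is the
Erd\H{o}s--Szekeres theorem \cite{ES} with its usual labelling proof. Counting
the changes of two monotone coordinates, as in Lemma \ref{main}, is done for
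pairs of letters in \cite[Section 4.2.1]{Kh}. Choosing different suffixes in
repeated copies of a word, as in Lemma \ref{few}, is a classical device, used in
\cite[Lemma 2.1.3]{Kh}.

The simplification comes from two changes.
\begin{enumerate}
\item The proofs in \cite{BK,Kh} order the overlapping tails of the whole word.
They therefore need a second notion of divisibility, a lemma converting it to the
first, and an analysis of how all the chains evolve together. We order only
disjoint subwords of equal length and follow a single chain, so none of this is
needed.
\item Those proofs run one hierarchical argument for words without high powers
and another for periodic fragments, and then join the two by an algorithm that
cuts fragments out and restores them. We count one kind of subword, of length
$2n$, which detects both an aperiodic stretch and the end of a periodic one. The
height is read off directly from this count.
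\end{enumerate}

\chapter{Estimates of the height and the essential height}

\section{Outline of the proof}

We single out certain words of length $2n$ and call them rich. By Lemma
\ref{periodic}, a word without rich subwords has height at most $3$. So it
suffices to bound the number of disjoint rich subwords in a word that is not
$n$-divisible. Lemma \ref{main} bounds increasing sequences of disjoint subwords
by cutting each subword in half, and Lemma \ref{few} reduces the count of rich
subwords to that bound.

\section{Periodicity and rich subwords}

\begin{definition}
a) A word is \emph{rich} if it has length $2n$ and has $n$ pairwise comparable
suffixes.

b) A word has \emph{period} $q$ if any two of its letters at distance $q$ are
equal.
\end{definition}

\begin{lemma}\label{periodic}
A word $V$ without rich subwords equals $yx^ez$ for some $e\ge1$ and some
possibly empty words $x,y,z$ of length less than $n$.
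\end{lemma}

\begin{proof}
Write $V=v_1\cdots v_N$ in letters. If $N<2n$, then $N\le3(n-1)$ and we may take
$e=1$. Let $N\ge2n$. Since $v_1\cdots v_{2n}$ is not rich, there are
$1\le i<j\le n$ such that $v_j\cdots v_{2n}$ is a prefix of $v_i\cdots v_{2n}$.
Hence $v_i\cdots v_{2n}$ has period $q=j-i<n$. It suffices to show that
$v_i\cdots v_N$ has period $q$, for then $V=yx^ez$ with $|y|=i-1$, $|x|=q$ and
$|z|<q$.

Suppose not, and take the least $b>2n$ with $v_b\ne v_{b-q}$. Consider the $n$
subwords that end at position $b$ and have lengths $q+1,\dots,q+n$. They start to
the right of position $i$, because $b-q-n+1>n-q\ge i$. None of them has period
$q$, since each contains positions $b-q$ and $b$. All their proper prefixes do
have period $q$, since they lie in $v_i\cdots v_{b-1}$. So none of these $n$
words is a prefix of another. As $q+n<2n$, the subword of length $2n$ ending at
$b$ is rich, a contradiction.
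\end{proof}

\section{Monotone rows of subwords}

In this section and the next, $W$ is a word that is not $n$-divisible.

\begin{definition}
A \emph{row} is a sequence of non-overlapping occurrences of nonempty subwords of
$W$, listed from left to right. The terms \emph{increasing} and \emph{decreasing}
refer to the order $\succ$ and are meant strictly.
\end{definition}

Observe that
\begin{equation}\label{star}
\text{there is no decreasing row with $n$ terms.}\tag{$*$}
\end{equation}
Otherwise extend each term to the right until it meets the next one, and extend
the last term to the end of $W$. Appending letters preserves $\succ$, so $W$
would be $n$-divisible.

\begin{lemma}\label{monotone}
A row of $m$ words of equal length has a non-decreasing subrow with at least
$m/(n-1)$ terms.
\end{lemma}

\begin{proof}
Label each term by the number of terms in the longest decreasing subrow ending at
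it. By \eqref{star}, the labels lie in $\{1,\dots,n-1\}$. If $u$ precedes $v$ and
$u\succ v$, then $v$ has a larger label than $u$. Words of equal length are
either equal or comparable, so the terms with any given label form a
non-decreasing row. Take the most frequent label.
\end{proof}

\begin{lemma}[Main]\label{main}
Let $s\ge0$ and $1\le k\le2^s$ be integers. An increasing row of words of length
$k$ has at most $l(2n-2)^s$ terms.
\end{lemma}

\begin{proof}
We use induction on $s$. If $k=1$, and in particular if $s=0$, the terms are
distinct letters and there are at most $l$ of them.

Let $k\ge2$, let $u_1\prec\dots\prec u_m$ be the row, and put $G=l(2n-2)^{s-1}$.
Write $u_i=x_iy_i$ with $|x_i|=\lceil k/2\rceil$ and $|y_i|=\lfloor k/2\rfloor$.
Both lengths lie between $1$ and $2^{s-1}$. The row $(x_i)$ is non-decreasing,
because $(u_i)$ is increasing. By Lemma \ref{monotone}, we can keep
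$m'\ge m/(n-1)$ indices along which the row $(y_i)$ is non-decreasing too.

Along these indices $x_i$ changes at most $G-1$ times: one occurrence of each of
its values gives an increasing row, to which the induction hypothesis applies.
The same holds for $y_i$. Since the $u_i$ are distinct, at least one half changes
at each of the $m'-1$ steps. Hence $m'-1\le2(G-1)$, and
$m\le(n-1)m'\le(2n-2)G$.
\end{proof}

\begin{notation}
Put $r=\lceil\log_2n\rceil$ and $M=l(n-1)^2(2n-2)^{r+1}$.
\end{notation}

\begin{lemma}\label{few}
A row of rich words has at most $M$ terms.
\end{lemma}

\begin{proof}
A rich word has suffixes $t_1\succ\dots\succ t_n$. If it occurred $n$ times in
the row, then taking $t_i$ in its $i$-th occurrence would contradict
\eqref{star}. So every word occurs in the row at most $n-1$ times.

Let the row have $m$ terms. Pass to a non-decreasing subrow by Lemma
\ref{monotone} and delete repetitions. This leaves an increasing row of at least
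$m/(n-1)^2$ words of length $2n\le2^{r+1}$. Now apply Lemma \ref{main} with
$s=r+1$.
\end{proof}

\section{Completion of the proofs}

Read $W$ from left to right, and start a new piece as soon as the current piece
contains a rich subword. Separating the last letter $c_i$ of each completed
piece, we get
$$W=V_1c_1\,V_2c_2\cdots V_mc_m\,V_{m+1},$$
where each $V_ic_i$ has a rich subword and no $V_i$ has one. Lemma \ref{few}
gives $m\le M$, and Lemma \ref{periodic} gives
\begin{equation}\label{factor}
W=(y_1x_1^{e_1}z_1)\,c_1\,(y_2x_2^{e_2}z_2)\,c_2\cdots
c_m\,(y_{m+1}x_{m+1}^{e_{m+1}}z_{m+1}),
\end{equation}
with all $x_i,y_i,z_i,c_i$ of length less than $n$. The height of $W$ is
therefore at most
$$4M+3=l(2n-2)^{r+3}+3<l(2n)^{r+3}<l(2n)^{\log_2n+4}=16\,l\,n^{\log_2n+5}.$$
This proves \textbf{Theorem \ref{height}}.

If $W$ has no subword $x^d$ with $0<|x|<n$, then each of the fewer than $H(n,l)$
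powers in \eqref{factor} is shorter than $nd$. So $|W|<ndH(n,l)$, which proves
\textbf{Theorem \ref{power}}.

Finally, the words $y_1$, $z_ic_iy_{i+1}$ and $z_{m+1}$ that surround the powers
$x_i^{e_i}$ in \eqref{factor} belong to the finite set of words shorter than
$2n$. Since $2^{r+1}<4n$, the essential height is at most
$$M+1\le4\,l\,n(n-1)^{r+3}<4\,l\,n^{r+4}.$$
This proves \textbf{Theorem \ref{essential}}.

\section{Passage to algebras}

For completeness we include the standard reduction, which goes back to
\cite{Sh}. In an admissible identity of degree $n$, choose a monomial of degree
$n$ with coefficient $1$. Replace each variable that occurs $p\ge0$ times in this
monomial by a sum of $p$ new variables. Set subsets of the $n$ new variables
equal to zero and apply inclusion--exclusion. This shows that the terms
containing all the new variables form an identity by themselves. After renaming
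the variables, it reads
$$X_1\cdots X_n=\sum_{\sigma\in S_n\setminus\{1\}}
\beta_\sigma X_{\sigma(1)}\cdots X_{\sigma(n)}.$$

If $u_1\succ\dots\succ u_n$ and $\sigma\ne1$, then
$vu_{\sigma(1)}\cdots u_{\sigma(n)}\prec vu_1\cdots u_n$, because the first index
$i$ moved by $\sigma$ has $\sigma(i)>i$. So in the algebra every $n$-divisible
word is a linear combination of smaller words of the same length. By induction on
the order, every word is a linear combination of words of the same length that
are not $n$-divisible. \textbf{Corollary \ref{algebras}} now follows from
Theorems \ref{height} and \ref{essential}, and from Theorem \ref{power} with
$d=n$.

\chapter{On further improvement of the estimate}

The height is at least of order $(l-1)n^2$ (see \cite[Section 1.9]{Kh}), so the
linear dependence on $l$ in Theorem \ref{height} is the right one. The argument
does not decide whether the dependence on $n$ is polynomial. Its only
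superpolynomial loss is in Lemma \ref{main}, where each of the $r+1$ halvings
costs a factor $n-1$. If increasing rows of words of length $2n$ have at most $g$
terms, the rest of the proof bounds the height by $4(n-1)^2g+3$. A polynomial
bound for such rows would therefore give a polynomial bound for the height.

\end{document}
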